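# Absence of Kondo-Type Screening in the Dynamical Effective Medium Theory for Quantum Spins and Multipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical effective medium theory replaces a quantum magnet by one spin in a self-consistent bath of bosons. It is proved that this spin is never screened. In any isotropic medium of bounded static strength, the local susceptibility grows at least as $T^{-\gamma}$ at low temperature. The exponent $\gamma>0$ is independent of the spectrum of the medium and of the coupling strength. The result holds for every spin, integer or half-integer, and for SU($N$) multipoles. As a consequence the self-consistent equations have no paramagnetic solution below a positive temperature if the Watson integral of the exchange is finite. Otherwise every paramagnetic solution has a susceptibility that diverges at least as a power. Solutions of the latter kind are shown to exist at all temperatures for a family of frustrated exchange spectra.

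## 1. Introduction

Localized electrons carry spins and often higher multipoles as well. The quartet of CeB$_6$, for example, supports fifteen of them [1]. Frustration and a large number of components both work against ordering. It is therefore natural to ask whether the fluctuations of the surrounding moments can quench a given moment, as conduction electrons do in the Kondo effect.

Kuramoto and Fukushima (KF) [2] constructed a theory in which this question can be posed. They optimized a site-diagonal polarization function, and so reduced the lattice to an impurity coupled to a self-consistent medium of bosons. They left open whether the impurity can form a singlet with the medium, and proposed such Kondo-type screening for strongly frustrated magnets and for multipoles with many components. The same impurity problem appears in the extended dynamical mean-field theory [3] and in the theory of quantum spin glasses [4,5]. Related single-site schemes are still being developed [6].

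Later work has given evidence against screening. For a medium with spectrum $\omega^s$, the perturbative renormalization group finds a critical phase with local susceptibility $\chi_L\propto T^{-s}$ [7,8]. Monte Carlo calculations for spin 1/2 [9,10] and large-spin expansions [11] find a localized phase as well. Georges, Siddharthan and Florens studied spin-liquid solutions of a cluster extension of the theory [12]. Otsuki and Kuramoto [13] solved the KF equations numerically on hypercubic lattices, and stated the expectation that the solution orders unless low dimensionality prevents it. Anomaly matching forbids a trivial infrared limit for an impurity with half-integer spin [14].

These results do not settle the question. A self-consistent medium is not known in advance. It depends on temperature, need not follow a power law, and need not be weakly coupled. The anomaly argument does not apply to integer spins. It also gives no bound on $\chi_L$, because the protected degeneracy could reside in the medium.

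Here we prove a bound that holds for all isotropic media at once. If the static effective interaction does not exceed $J$, then

$$
\chi_L\ \ge\ \frac{2}{27\,\Omega}\left(\frac{\Omega}{6T}\right)^{\gamma}
\quad (T\le \Omega/6),\qquad
\Omega=N^2J,\qquad \gamma=\frac1{20N^2}.
\tag{1}
$$

One takes $N=2$ for a spin of any size, and $N$ equal to the degeneracy for a multiplet whose multipoles are all coupled equally. The KF equations always allow the choice $J=\max_qJ_q$. Thus no amount of frustration, and no finite number of components, leads to screening. We are not aware of an earlier nonperturbative bound of this kind.

In §2 we recall the self-consistent equations and represent the impurity by random loops. Section 3 derives a lower bound on the local correlation in terms of the medium. In §4 a sum rule eliminates the medium from this bound, which gives eq. (1). Section 5 extends the proof to higher spins, and §6 applies it to the lattice. The last section discusses the scope of the results.

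## 2. Effective Impurity for the Heisenberg Model

### 2.1 Self-consistent equations

We start with $N\ge2$ states per site and the Hamiltonian

$$
H=-\frac12\sum_{ij}J_{ij}\,\mathbf X_i\cdot\mathbf X_j ,\qquad J_{ii}=0 .
\tag{2}
$$

The $N^2-1$ components $X^\lambda$ are traceless hermitian matrices with ${\rm tr}\,X^\lambda X^\mu=N\delta_{\lambda\mu}$. For $N=2$ they are the Pauli matrices, as in ref. [2].

In the paramagnetic phase the effective impurity has the partition function

$$
Z_1={\rm Tr}\,T_\tau\exp\left[\frac12\int_0^\beta\!\!\int_0^\beta dt\,dt'\,D(t-t')\,\mathbf X(t)\cdot\mathbf X(t')\right].
\tag{3}
$$

Following KF we take the medium to consist of bosons. Namely, $D$ has period $\beta$, and on $[0,\beta]$ it is given by

$$
D(t)=\int_{[0,\infty)} k_\omega(t)\,d\rho(\omega),\qquad
k_\omega(t)=\frac{\omega\cosh\omega(\beta/2-t)}{2\sinh(\beta\omega/2)},\qquad k_0=T .
\tag{4}
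$$

Here $\rho$ is any positive measure with $D(0)<\infty$, and it may depend on temperature. The Fourier coefficients of $D$ are the effective interaction $\tilde J(i\nu_n)$. Thus $\tilde J(0)$ is the total mass of $\rho$, and $\tilde J(i\nu)=\int\omega^2(\omega^2+\nu^2)^{-1}d\rho$ for $\nu\ne0$.

Let $G(t)=\langle T_\tau X^\lambda(t)X^\lambda(0)\rangle$, which is independent of $\lambda$. Its Fourier coefficients are $\chi_L(i\nu_n)$, and we write $\chi_L$ for the static one. A *paramagnetic solution* is a medium (4) such that, for all $n$,

$$
\chi_L(i\nu_n)=\mathop{\rm Av}_q\frac1{K_n-J_q},\qquad
K_n\equiv\Pi(i\nu_n)^{-1}=\chi_L(i\nu_n)^{-1}+\tilde J(i\nu_n)\ \ge J_{\max},
\tag{5}
$$

where $J_{\max}=\max_qJ_q$. The inequality states that no mode has a negative susceptibility. Equation (5) is not used until §6.

We call the medium *finite* if $\rho=\sum_k(g_k/\omega_k)^2\delta_{\omega_k}$ with finitely many $\omega_k>0$. In that case eq. (3) results from the Hamiltonian

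$$
H_1=\sum_k\left[\tfrac12\left(\boldsymbol\pi_k^2+\omega_k^2\mathbf x_k^2\right)-g_k\,\mathbf x_k\cdot\mathbf X\right].
\tag{6}
$$

The Lehmann representation then gives $G(t)=\int k_\omega(t)\,d\sigma(\omega)$ with $\sigma\ge0$. Hence $G$ is convex, is symmetric about $\beta/2$, and is nonincreasing on $[0,\beta/2]$.

Any medium (4) is a uniform limit of finite media with no larger $\tilde J(0)$: one drops the high-frequency tail of $\rho$ and discretizes the rest. The series in the next subsection shows that $G$ depends continuously on $D$ in the uniform norm. It therefore suffices to prove the bounds of §§3 and 4 for finite media.

### 2.2 Representation by loops

We adapt the loop representation of Tóth [15] and of Aizenman and Nachtergaele [16] to a retarded interaction. A closely related expansion underlies the Monte Carlo method of ref. [17]. The starting point is the completeness relation

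$$
\sum_\lambda X^\lambda_{mn}X^\lambda_{m'n'}=N\delta_{mn'}\delta_{nm'}-\delta_{mn}\delta_{m'n'} .
\tag{7}
$$

The second term multiplies $Z_1$ by a constant. We expand in the first term.

A term of the expansion is a finite set $\eta$ of *chords* $e=\{a,b\}$ on the time circle. Starting from any point, we move forward in time. On meeting the end of a chord we jump to its other end and continue forward. This rule divides the circle into closed oriented *loops*. By eq. (7) the state index is constant along each loop, so that

$$
Z_1\propto\sum_{n=0}^\infty\frac1{n!}\int\prod_{i=1}^n N D(e_i)\,de_i\ \ N^{\ell(\eta)} .
\tag{8}
$$

Here $\ell(\eta)$ is the number of loops, $D(e)=D(a-b)$, and $de$ is the Lebesgue measure on unordered pairs.

Adding a chord splits a loop if both ends lie on that loop, and merges two loops otherwise. Hence $\ell\le n+1$, and the series converges uniformly for bounded $D$. Its terms are nonnegative and define a probability $P$ with expectation $E$. A diagonal component $X^\lambda$ has mean 0 and mean square 1 on each loop, independently for different loops. Therefore

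$$
G(t-t')=P(t\text{ and }t'\text{ lie on the same loop}).
\tag{9}
$$

We also need to count chords. We single out one or two chords in each term of eq. (8) and use $\ell(\eta+e)\le\ell(\eta)+1$. For any $F\ge0$ this gives

$$
E\sum_{e\in\eta}F(e,\eta)\le N^2\,E\!\int D(e)F(e,\eta+e)\,de ,
\tag{10}
$$

$$
E\sum_{e\ne e'\in\eta}F(e,e',\eta)\le N^4\,E\!\iint D(e)D(e')F(e,e',\eta+e+e')\,de\,de' .
\tag{11}
$$

These are versions of the Mecke formula for Poisson processes [18].

## 3. Lower Bound on the Local Correlation

We define

$$
\Psi(\tau)=1+N\int_0^{2\tau}\!\sqrt{D(r)}\,dr,\qquad
\Theta(\tau)=\int_\tau^{\beta/2}\!D(r)\,dr .
\tag{12}
$$

We shall show that, for every medium and all $0<\tau\le\beta/6$,

$$
G(\tau)\ \ge\ \frac1{6\left[\Psi(\tau)^2+N^2\tau\,\Theta(\tau)\right]} .
\tag{13}
$$

The loops carry one unit of flux through every instant, so that some loop must connect distant times. A topological argument of a similar kind gives the dichotomy of ref. [16] for spin chains. The difficulty here is that the flux may be carried by chords of all lengths, whose number is not small.

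### 3.1 Conservation of flux

Consider the interval $I=(0,3\tau)$ and the windows $A=(-\tau,\tau)$ and $B=(2\tau,4\tau)$ around its ends. Since $\beta\ge6\tau$, the windows are at least $\tau$ apart in both directions around the circle.

Each chord gives rise to two jumps. We call a chord *active* if these jumps belong to different loops. Equivalently, its ends lie on a common loop when the chord is removed. An active chord with exactly one end in $I$ is called *left* if both ends are in $A$, *right* if both are in $B$, and *long* otherwise.

The ends of a long chord are at least $\tau$ apart. Indeed, the shorter arc between them contains $0$ or $3\tau$, and a length below $\tau$ would put both ends in one window. Equations (9) and (10) and the monotonicity of $G$ then give

$$
P(\text{a long chord exists})\le N^2\int_I da\ 2\int_\tau^{\beta/2}D(r)G(r)\,dr\le6N^2\tau\,\Theta(\tau)\,G(\tau).
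\tag{14}
$$

Suppose that there is no long chord. Each loop $\Gamma$ enters $I$ as often as it leaves, and inactive chords drop out of this balance. Hence two integers are equal:

- the number of passages of $\Gamma$ through the time $0$, plus its entrances minus its exits along left chords;
- the number of passages of $\Gamma$ through the time $3\tau$, plus its exits minus its entrances along right chords.

The sum of the first integer over all loops is 1, because each left chord contributes one entrance and one exit. So the two integers are nonzero for some loop.

That loop contains the point $0$ or jumps along a left chord. It also contains the point $3\tau$ or jumps along a right chord. We call a loop with both properties *spanning*, and denote by $\mathcal S$ the event that one exists. We have shown that

$$
1\le P(\mathcal S)+6N^2\tau\,\Theta(\tau)\,G(\tau).
\tag{15}
$$

### 3.2 Probability of a spanning loop

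By eq. (4), $D$ is a positive superposition of exponentials. The Schwarz inequality gives $D(u+v)\le\sqrt{D(2u)D(2v)}$. We introduce the measures

$$
m_A(dt)=N\sqrt{D(2|t|)}\,dt\ \text{ on }A,\qquad
m_B(dt)=N\sqrt{D(2|t-3\tau|)}\,dt\ \text{ on }B .
\tag{16}
$$

The ends $a,b$ of a left chord lie on opposite sides of $0$. Therefore $N^2D(e)\,de\le m_A(da)\,m_A(db)$ for such a chord. The same holds for a right chord with $m_B$.

The measures $M_A=\delta_0+m_A$ and $M_B=\delta_{3\tau}+m_B$ both have total mass $\Psi(\tau)$. We put

$$
Y=\sum_\Gamma M_A(\Gamma)M_B(\Gamma)=Y_{00}+Y_{01}+Y_{10}+Y_{11},
\tag{17}
$$

where the index 0 selects the atom of the corresponding measure and the index 1 its continuous part. Equation (9) and the separation of the windows give

$$
EY\le\Psi(\tau)^2G(\tau).
\tag{18}
$$

We fix a threshold $0<\theta<1$. The event $Y\ge\theta$ has probability at most $EY/\theta$. It remains to estimate the probability of a spanning loop when $Y<\theta$.

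We write $b\to c$ for the arc of a loop that runs forward from $b$ to $c$. For $m=m_A$ or $m_B$ and fixed $b$, the points $c$ with $m(b\to c)<x$ form a set of $m$-measure at most $x$. The same is true of the points $b$ for fixed $c$. There are three cases to consider.

(i) *The loop contains both $0$ and $3\tau$.* Then $Y\ge1$, which is excluded.

(ii) *The loop contains $0$ and jumps from $c$ to $d$ along a right chord $e$.* Its $M_A$-measure is at least 1, so that its $m_B$-measure is below $\theta$. Since $e$ is active, the loop uses it only once. In $\eta-e$ the points $c$ and $d$ thus lie on the loop $\Gamma_0$ through $0$, and $m_B(0\to c)<\theta$.

We apply eq. (10). The integral over $c$ is at most $\theta$, and that over $d$ is at most $m_B(\Gamma_0)=Y_{01}$. This case therefore has probability at most $\theta EY_{01}$. The mirror case, with $3\tau$ and a left chord, has probability at most $\theta EY_{10}$.

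(iii) *The loop jumps from $a$ to $b$ along a left chord $e$, and from $c$ to $d$ along a right chord $e'$.* Both chords are active, so that the loop consists of the two arcs $b\to c$ and $d\to a$. Neither arc uses $e$ or $e'$. They are therefore arcs of loops $\Gamma,\Gamma'$ of $\eta'=\eta-e-e'$, which may coincide. All other loops of $\eta'$ are also loops of $\eta$. Write $y=m_Am_B$ for an arc or a loop. The condition $Y(\eta)<\theta$ then implies

$$
y(b\to c)<\theta,\qquad y(d\to a)<\theta,\qquad
\sum_{\Gamma''\ne\Gamma,\Gamma'}y(\Gamma'')<\theta .
\tag{19}
$$

By eq. (11), the probability of this case is at most the expectation, over $\eta'$, of the measure of the quadruples that satisfy eq. (19). The points $a,b$ are weighted by $m_A$, and $c,d$ by $m_B$.

Take one loop of $\eta'$ with masses $m_A=U>0$ and $m_B=V>0$. If $y(b\to c)<\theta$ on this loop, then

$$
m_B(b\to c)<\sqrt{\theta V/U}\qquad\text{or}\qquad m_A(b\to c)<\sqrt{\theta U/V}.
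$$

In the first alternative we integrate over $c$ before $b$, and in the second we use the opposite order. Each gives at most $\sqrt{\theta UV}$. The measure of the allowed pairs $(b,c)$ on this loop is thus at most $\min(y,2\sqrt{\theta y})$, where $y=UV$.

If no choice of $\Gamma,\Gamma'$ satisfies the last condition in eq. (19), then $\eta'$ contributes nothing. Otherwise we fix one such choice. Let $y_1,y_2$ be the values of $y$ on these two loops, with $y_2=0$ if they coincide. Let $y_3<\theta$ be the sum over the remaining loops. The measure of all allowed pairs $(b,c)$ is at most

$$
2\sqrt{\theta y_1}+2\sqrt{\theta y_2}+y_3
\le\sqrt\theta\left(2\sqrt{y_1}+2\sqrt{y_2}+\sqrt{y_3}\right)
\le3\sqrt{\theta\,Y_{11}(\eta')} .
\tag{20}
$$

The pairs $(d,a)$ obey the same bound. Hence case (iii) has probability at most $9\theta EY_{11}$.

Collecting the contributions and choosing $\theta=1/3$, we obtain

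$$
P(\mathcal S)\le\left(\theta^{-1}+9\theta\right)EY\le6\,\Psi(\tau)^2G(\tau).
\tag{21}
$$

Together with eq. (15), this proves eq. (13).

### 3.3 Media with a power-law spectrum

Suppose that $D(t)\le{\rm const}\times(\tau_0+t)^{-1-s}$ for $0\le t\le\beta/2$, uniformly in temperature. This is the case for a fixed spectrum proportional to $\omega^s$ with a cutoff.

For $0<s<1$, both terms in the bracket of eq. (13) are $O(\tau^{1-s})$ at long times. Since $\chi_L\ge(\beta/3)G(\beta/6)$, we find

$$
G(\tau)\ge c\,\tau^{s-1}\quad(\tau_0\le\tau\le\beta/6),\qquad\chi_L\ge c'\,T^{-s}
\tag{22}
$$

at low temperature, with positive constants $c,c'$ for every coupling strength. These are the exponents found in the critical phase [7–10], so that eq. (13) has the correct scaling there. For $s>1$ the bracket is bounded, and a Curie term survives at every coupling strength.

## 4. Elimination of the Medium

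If only $\tilde J(0)\le J$ is known, eq. (13) gives $G(\tau)\gtrsim1/(\Omega\tau)$ at long times. This already makes $\chi_L$ diverge logarithmically. To obtain a power we use the fact that a strongly fluctuating spin limits the strength of the medium on the same time scale.

### 4.1 Constraint from the f-sum rule

For real $\nu>0$ let $\chi(\nu)=\int\omega^2(\omega^2+\nu^2)^{-1}d\sigma$. This function interpolates $\chi_L(i\nu_n)$ for $n\ge1$. We first show that

$$
\chi(\nu)\left[\tilde J(0)-\tilde J(i\nu)\right]\le1 .
\tag{23}
$$

This is the counterpart of the infrared bound for classical long-range models [19], whose relation to the single-bath spin-boson model is well known [20]. We give a direct derivation.

Let $E_m$ and $w_m$ be the levels and Boltzmann weights of $H_1$, and put $\omega_{mn}=E_n-E_m$. For hermitian operators we define the nonnegative form

$$
(O,O')=\sum_{mn}(w_m-w_n)\,\omega_{mn}\,O_{mn}^*O'_{mn}=\langle[O,[H_1,O']]\rangle .
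$$

Let $\Lambda$ multiply each matrix element by $(\omega_{mn}^2+\nu^2)^{-1}$. It is symmetric with respect to this form, and $0\le\Lambda\le\nu^{-2}$. We fix one component $\lambda$ and omit its index. Then

$$
\chi(\nu)=(X,\Lambda X),\qquad (x_k,x_l)=\delta_{kl},\qquad (X,x_k)=0 .
$$

The equation of motion $[H_1,[H_1,x_k]]=\omega_k^2x_k-g_kX$ gives

$$
\Lambda x_k=d_k\,(x_k+g_k\Lambda X),\qquad d_k=(\omega_k^2+\nu^2)^{-1}.
$$

We introduce $Q=\sum_kg_kx_k/\omega_k^2$ and $h=\sum_kg_k^2d_k/\omega_k^2$. It follows that $(X,\Lambda Q)=h\chi$, and hence

$$
\sum_k\frac{g_k^2d_k}{\omega_k^4}+h^2\chi=(Q,\Lambda Q)\le\frac{(Q,Q)}{\nu^2}=\sum_k\frac{g_k^2}{\omega_k^4\nu^2}.
$$

Since $\nu^{-2}-d_k=\omega_k^2d_k/\nu^2$, this reads $h^2\chi\le h/\nu^2$. Equation (23) follows because $\nu^2h=\tilde J(0)-\tilde J(i\nu)$.

We now translate eq. (23) to imaginary time. For $0\le r\le\beta/2$ the kernel satisfies

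$$
\int_r^{\beta/2}k_\omega(t)\,dt\le\tfrac12e^{-\omega r},\qquad
0\le-k_\omega'(r)\le\tfrac12\omega^2e^{-\omega r}.
$$

The first inequality and $e^{-x}\le(1+x^2)^{-1}$ for $x\ge0$ give

$$
\Theta(r)\le\tfrac12\left[\tilde J(0)-\tilde J(i/r)\right].
$$

Next let $\Phi(u)=\int_0^uG(t)\,dt$, and take $0<u\le\tau\le\beta/2$ and $r=\sqrt{u\tau}$. The second inequality gives

$$
\Phi(u)-uG(\tau)=-\int_0^\tau\min(t,u)\,G'(t)\,dt
\le\frac12\int\min(1,\omega^2r^2)\,d\sigma\le\chi(1/r).
$$

We multiply the last two estimates and use eq. (23). The result is

$$
\Theta(\sqrt{u\tau})\left[\Phi(u)-uG(\tau)\right]\le\tfrac12 .
\tag{24}
$$

### 4.2 Universal power law

Assume $\tilde J(0)\le J$ and $T\le\Omega/6$. We take $\Omega=N^2J$ as the unit of energy. Then $N^2\Theta\le1/2$, and the Schwarz inequality gives $\Psi(\tau)\le1+\sqrt\tau$. By eq. (13),

$$
G(\tau)\ge1/27\qquad(\tau\le1).
\tag{25}
$$

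We claim that $G(\tau)>(\gamma/27)\tau^{\gamma-1}$ throughout $[1,\beta/6]$, with $\gamma=1/(20N^2)\le1/80$. This holds at $\tau=1$. Suppose that it fails, and let $\tau$ be the first time at which equality occurs.

For $1\le u\le\tau$, integration of the claimed bound together with eq. (25) gives

$$
\Phi(u)\ge u^\gamma/27 .
\tag{26}
$$

We also have $uG(\tau)\le\gamma u^\gamma/27$. Equation (24) with $u=r^2/\tau$ therefore yields

$$
\Theta(r)\le b\,(\tau/r^2)^\gamma,\qquad b=\frac{27}{2(1-\gamma)}<13.7 ,
\tag{27}
$$

for $\sqrt\tau\le r\le\tau$. The same bound holds for $r<\sqrt\tau$, since $\Theta\le1/2$. For $r\ge\tau$ we use $\Theta(r)\le b\tau^{-\gamma}$.

The Schwarz inequality and an integration by parts now give

$$
\left(\int_0^{2\tau}\!\sqrt D\,dr\right)^2
\le2\sqrt{2\tau}\int_0^{2\tau}\!\sqrt r\,D(r)\,dr
\le\sqrt{2\tau}\int_0^{2\tau}\frac{\Theta(r)}{\sqrt r}\,dr
\le\frac{4b}{1-4\gamma}\,\tau^{1-\gamma}.
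\tag{28}
$$

The last coefficient is smaller than $7.6^2$. Since $\tau\ge1$ and $N\ge2$, we have $\Psi(\tau)\le8.1\,N\tau^{(1-\gamma)/2}$. The bracket in eq. (13) is thus smaller than $80N^2\tau^{1-\gamma}$, and

$$
G(\tau)\ge\frac{\tau^{\gamma-1}}{480N^2}>\frac{\tau^{\gamma-1}}{540N^2}=\frac\gamma{27}\,\tau^{\gamma-1}.
$$

This contradicts the choice of $\tau$, and the claim is proved. Restoring the units, we obtain for every medium with $\tilde J(0)\le J$

$$
G(\tau)\ \ge\ \frac{(\Omega\tau)^{\gamma-1}}{540N^2}\qquad(\Omega^{-1}\le\tau\le\beta/6).
\tag{29}
$$

Equation (26) now holds up to $u=\beta/6$. Since $\chi_L\ge2\Phi(\beta/6)$, eq. (1) follows.

## 5. Generalization to Higher Spins and Multipoles

The preceding sections cover an $N$-fold multiplet with equal exchange for all its multipoles. The case $N=4$ corresponds to the SU(4) model of a quartet.

To treat higher spins, we let $\mathbf X=\sum_{j=1}^p\mathbf X^{(j)}$ act on the symmetric tensors of rank $p$. For $N=2$ this is twice the spin operator with $S=p/2$.

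The projector onto symmetric tensors is the average over permutations of the $p$ factors, and it commutes with $\mathbf X$. We insert it at any time other than $0$ and $3\tau$. The circle is then replaced by $p$ strands, which are joined at that time by a permutation. Equation (8) acquires a sum over this permutation and over the strands of the ends of each chord. All weights remain nonnegative, and $\ell\le n+p$. Equations (10) and (11) hold with the strand sums included in $de$, and eq. (9) becomes

$$
G(t-t')=\sum_{jj'}P\big((t,j)\text{ and }(t',j')\text{ lie on the same loop}\big).
\tag{30}
$$

The proof in §3 changes in three places.

1. The integers in §3.1 add up to $p$ instead of 1. We used only that their sum is nonzero.
2. The measures $M_A$ and $M_B$ are copied onto every strand. By eq. (30), the strand sums in eqs. (14) and (18) reproduce $G$, so that both equations are unchanged.
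3. Case (ii) is applied to each point $(0,j)$, and the resulting bounds add up to $\theta EY_{01}$. The mirror case is treated likewise.

The argument in §4 does not depend on the representation. Hence eqs. (1), (13) and (29) hold for all $p$ with the same constants. In particular they hold for integer spins. The relevant invariant is the integer flux $p$, and not only its parity.

Only the isotropy of the medium has been used. The lattice exchange may be anisotropic if the site symmetry makes $\Pi$ and $\tilde J$ multiples of the unit matrix, as cubic symmetry does for a spin. The average in eq. (5) then includes the eigenvalues of the matrix $J_q$.

## 6. Application to the Self-Consistent Equations

Equation (5) gives $\chi_L(i\nu_n)\le(K_n-J_{\max})^{-1}$. It also bounds $\chi_L(i\nu_n)$ by the value of the average at $K_n=J_{\max}$. Every paramagnetic solution therefore satisfies

$$
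\tilde J(0)\le J_{\max},\qquad
\chi_L(i\nu_n)\le W\equiv\mathop{\rm Av}_q\frac1{J_{\max}-J_q}.
\tag{31}
$$

Thus eqs. (1) and (29) apply with $\Omega=N^2J_{\max}$ on every lattice. *No family of paramagnetic solutions has a bounded local susceptibility as $T\to0$.* The further behavior depends on the Watson integral $W$.

### 6.1 Finite Watson integral

The integral $W$ is finite in three or more dimensions whenever the maxima of $J_q$ are isolated and quadratic, however frustrated the exchange may be. We note that $W\ge1/J_{\max}$ by convexity.

Consider any medium with $\tilde J(0)\le J_{\max}$ for which $\chi_L(i\nu_n)\le W$ at all $n\ne0$. These coefficients decrease to zero with $|n|$, and $\sum_{k=1}^n\cos k\varphi\le1/[2\sin(\varphi/2)]$ for $0<\varphi\le\pi$. Summation by parts in the Fourier series of $G$ gives

$$
G(\tau)\le T\chi_L+\frac{TW}{\sin(\pi\tau/\beta)}\le T\chi_L+\frac W{2\tau}\qquad(0<\tau\le\beta/2).
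\tag{32}
$$

We define

$$
T_W=\frac\Omega6\left(540N^2\,\Omega W\right)^{-1/\gamma}.
\tag{33}
$$

For $T\le T_W$ we may put $\tau=1/(6T_W)$ in eq. (29), whose right-hand side is then $W/\tau$. Comparison with eq. (32) gives the Curie-type bound

$$
\chi_L\ge3W\,T_W/T\qquad(T\le T_W).
\tag{34}
$$

This is incompatible with eq. (31) at $n=0$. Hence *there is no paramagnetic solution for $T\le T_W$.* This proves that the paramagnetic phase must terminate, as anticipated in ref. [13].

One may continue the equations isotropically, as in the spherical model, by allowing a condensate in the highest mode. The static equation is then replaced by $K_0=J_{\max}$ and $\chi_L=W+m^2/T$. The assumptions leading to eq. (34) still hold. Every such solution therefore has $m^2\ge2WT_W$ for all $T\le T_W$, so that quantum fluctuations cannot remove the order parameter.

### 6.2 Infinite Watson integral

The integral $W$ diverges for short-range exchange in one and two dimensions, and also when the top of the spectrum is a flat band. Paramagnetic solutions can then persist to zero temperature, and they must obey eq. (1). We show that this alternative does occur.

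Let $J_q$ be distributed as $J_{\max}(1-\xi/\kappa)$, where $\xi$ has the Marchenko–Pastur (free Poisson) law of rate $0<\kappa\le1$. This spectrum has a flat band of weight $1-\kappa$ at its top. The free Poisson law has the $R$-transform $\kappa/(1-z)$ [21], so that eq. (5) becomes

$$
\tilde J(i\nu_n)=R\big(\chi_L(i\nu_n)\big),\qquad
R(x)=\frac{J_{\max}^2\,x}{\kappa+J_{\max}x}.
\tag{35}
$$

The inequality in eq. (5) is automatic, because $x^{-1}+R(x)$ decreases from $\infty$ to $J_{\max}$ on the positive axis.

We fix $T>0$. Let $G_0=G(0)$, which is fixed by the Casimir operator, and put $L=p^3N^2J_{\max}$. Let $\mathcal C$ be the set of functions $G=\int k_\omega d\sigma$ with $\sigma\ge0$, $G(0)=G_0$ and

$$
-G'(0)=\tfrac12\int\omega^2d\sigma\le L .
$$

This set is convex and nonempty. The last condition makes the measures $k_\omega(0)\,d\sigma$ tight and the functions equicontinuous. Hence $\mathcal C$ is compact in the uniform norm.

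First, each $G\in\mathcal C$ defines a medium through eq. (35). As a function of $z=\nu^2$, $\chi$ is analytic off the negative axis, is nonnegative on the positive axis, and satisfies ${\rm Im}\,\chi\le0$ for ${\rm Im}\,z>0$. These properties characterize Stieltjes functions [22], and the Möbius map $R$ preserves them. Since $R(\chi)$ is bounded on the positive axis and vanishes at infinity, it has the form $\int\omega^2(\omega^2+\nu^2)^{-1}d\rho$.

We add the nonnegative difference $R(\chi_L)-R(\chi(0^+))$ to $\rho$ as an atom at $\omega=0$. The bound $\chi(\nu)\le2L/\nu^2$ shows that $D(0)$ is finite and that $D$ depends continuously on $G$. Moreover $\tilde J(0)\le J_{\max}$.

Second, the impurity in this medium returns a correlation function in $\mathcal C$. By eq. (10), a segment of length $t$ on a given strand contains the end of a chord with probability at most $pN^2J_{\max}t$. We insert the permutation outside this segment. Equation (30) then gives $G(0)-G(t)\le Lt$. The assertion follows for finite media, and it extends to all media because $\mathcal C$ is closed.

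The two steps define a continuous map of $\mathcal C$ into itself. By Schauder's theorem this map has a fixed point. Thus *a paramagnetic solution exists at every $T>0$* for these spectra, for all $N$ and $p$. Its local susceptibility diverges at least as $T^{-\gamma}$.

## 7. Discussion

The contrast with the fermionic Kondo effect has a simple origin. When the bosons are integrated out, the retarded exchange is ferromagnetic whatever the sign of $J_{ij}$. All loops then run forward in time, and the flux of the original spin cannot be cancelled. The medium can hand this flux from one time segment to another. By eq. (24), however, it cannot do so often enough to keep the susceptibility finite.

The theorem concerns the effective medium theory and not the exact lattice model. Decoupled antiferromagnetic dimers, for example, have a finite local susceptibility at zero temperature. Our result shows that such a state lies beyond every isotropic single-site theory with a bosonic medium of bounded static strength, whichever self-consistency condition is adopted. A description of local singlets needs a cluster [12], or a medium that is not of the form (4).

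The constants are far from optimal. For spins we obtain $\gamma=1/80$, whereas the Monte Carlo results for $S=1/2$ show critical behavior only for $s$ above about 0.65 [10]. Likewise eq. (33) is a lower bound and should not be read as an estimate of the transition temperature.

We have not treated crystalline-field splittings, or media that differ between multipoles of different rank. Nor have we determined the residual entropy. A critical paramagnet, in which $G(\tau)$ tends to zero while $\chi_L$ diverges, remains possible when $W$ is infinite.

To summarize, an isotropic bosonic medium cannot screen a quantum spin or an SU($N$) multiplet, and the local susceptibility obeys the universal bound (1). The dynamical effective medium theory therefore either loses its paramagnetic solution at low temperature, or describes a paramagnet whose local susceptibility diverges at least as a power.
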